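\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
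\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oV}{\overline{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\td}{td}

\title[A finite Torelli theorem for the Milnor fiber]{Hyperplane arrangements and a finite Torelli theorem for the Milnor fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_\cA$ be the Milnor fiber of an irreducible central essential hyperplane arrangement $\cA$ in $\C^d$. When $\cA$ is deformed with fixed matroid, the Hodge-Deligne polynomial of $F_\cA$ does not change. We prove that the Hodge structure itself always does. For every connected matroid, the mixed Hodge structure $H^{d-1}(F_\cA,\Z)$ determines $\cA$ up to finitely many possibilities, and the class of $F_\cA$ in the Grothendieck ring of varieties determines $\cA$ up to countably many. The proof rests on a formula, in terms of tropical linear spaces, for the Griffiths height of the cohomology of any torsion rank one local system on any one-parameter family of arrangements. For the Milnor fiber, this gives an analogue of Mumford's relation $12\lambda=\kappa+\delta$ with no boundary term.
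\end{abstract}

\maketitle

\section{Introduction}

Consider linear forms $f_1,\dots,f_n$ defining a central essential arrangement in $\C^d$. Its \emph{Milnor fiber} is the smooth affine variety $F=\{f_1\cdots f_n=1\}$, an $n$-fold cyclic cover of the projectivized complement $U$. The cohomology of $U$ is of Tate type and depends only on the matroid of the arrangement. A basic problem is to understand how much more the cohomology of $F$ sees. Most work on this problem concerns discrete invariants. Deformations with fixed matroid preserve the diffeomorphism type of $F$ by Randell \cite{Randell} and its Hodge-Deligne polynomial by Kutler and Usatine \cite{KU}, and the spectrum depends only on the matroid by Budur and Saito \cite{BudurSaito}. For the first Betti number, see \cite{PapadimaSuciu} and the recent paper \cite{XYZ}.

Less is known about the continuous invariants. Torelli theorems have been proved for cyclic covers branched along points on a line \cite{DeligneMostow}, along six lines in the plane \cite{MSY}, and along six planes in general position in space \cite{ShengXu}. There is also a local Torelli theorem for arrangements in general position \cite[Theorem 8.3]{DolgachevKondo}. We know of no such result for the Milnor fibers of an arbitrary matroid. In that generality the realization space can be arbitrarily singular and reducible, and $F$ can have non-Tate cohomology in several degrees and weights.

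In this paper, we prove a Torelli theorem, up to finite ambiguity, for the Milnor fibers of all irreducible arrangements. We do not compute the derivative of the period map. Instead we use tropical compactifications to compute the degree of the Hodge bundles on any curve in a realization space, and we show that this degree vanishes only if the arrangement does not move. Our results do not address whether the Betti numbers of $F$ are combinatorial.

\subsection{Statement of main results}

We work over $\C$. Throughout, $\cM$ is a connected matroid of rank $d\geq 2$ on $[n]=\{1,\dots,n\}$, and $r=d-1$. Parallel elements are allowed, so hyperplanes may have multiplicities.

As in \cite{KU}, a point $\cA$ of the Grassmannian $\Gr_{d,n}$ corresponds to a subspace $X_\cA\subset\C^n$, and the coordinate hyperplanes cut out an arrangement in $X_\cA$. We write $\Gr_\cM\subset\Gr_{d,n}$ for the locus where this arrangement has matroid $\cM$, and we set $F_\cA=X_\cA\cap\{x_1\cdots x_n=1\}$. The torus $T=\bG_m^n/\bG_m$ acts on $\Gr_\cM$, and its orbits are the linear isomorphism classes of labelled arrangements with matroid $\cM$. We take integral cohomology modulo torsion, with the weight filtration induced from rational cohomology.

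\begin{theorem}
\label{torelli}
For each $\cA\in\Gr_\cM(\C)$, the points $\cA'\in\Gr_\cM(\C)$ for which there is an isomorphism of integral Hodge structures
\[
	\gr^W H^{d-1}(F_{\cA'},\Z)\cong\gr^W H^{d-1}(F_{\cA},\Z)
\]
form finitely many $T$-orbits.
\end{theorem}

The Hodge-Deligne polynomial is obtained from the class
\[
	[F_\cA]_{\mathrm{Hdg}}=\sum_i(-1)^i[\gr^W H^i(F_\cA,\Q)]
\]
in the Grothendieck group of polarizable rational Hodge structures by retaining only Hodge numbers. Although terms can cancel in this sum, the class still remembers the arrangement.

\begin{theorem}
\label{additivetorelli}
Each fiber of the map $\cA\mapsto[F_\cA]_{\mathrm{Hdg}}$ on $\Gr_\cM(\C)$ consists of at most countably many $T$-orbits. The same therefore holds for the class of $F_\cA$ in the Grothendieck ring of varieties.
\end{theorem}

\begin{remark}
Some hypothesis like connectedness is needed. If a matroid has a coloop, then $F_\cA$ is itself an arrangement complement, and its cohomology is a Tate structure determined by the matroid. The fibers in Theorem \ref{additivetorelli} can consist of infinitely many orbits, by Example \ref{fourpoints}.
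\end{remark}

Both theorems come from an exact computation on curves.

\begin{definition}
A \emph{family} is a point $\cA\in\Gr_\cM(\C(B))$, where $B$ is a smooth connected projective curve. We let $B^\circ\subset B$ be the largest open set on which $\cA$ defines a morphism to $\Gr_\cM$, and we set $\Sigma=B\setminus B^\circ$. The family is \emph{isotrivial} if $B^\circ$ maps into a single $T$-orbit.
\end{definition}

Let $\cA$ be a family, and let $\pi\colon U_\cA\to B^\circ$ be the family of complements $\bP(X_{\cA(b)})\cap T$. A \emph{character} is a vector $\alpha\in(\Q/\Z)^n$ with sum zero. It defines a rank one local system $L_\alpha$ on $T$, with monodromy $e^{2\pi i\alpha_j}$ around $x_j=0$. We set
\[
	\bH^i_\alpha=R^i\pi_*L_\alpha,\qquad \lambda(\alpha)=\sum_i(-1)^{r-i}\hgt(\bH^i_\alpha),
\]
where $\hgt=\sum_p p\deg\gr_F^p$ is the Griffiths height, recalled in Section \ref{prelimheights}. The monodromy eigenspaces of the Milnor fibers correspond to the characters $(k/n,\dots,k/n)$. We write $\lambda_k$ for the value of $\lambda$ on this character, and $\hgt(F_\cA)=\sum_{k\in\Z/n}\lambda_k$.

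We also need a height of the arrangement itself. Let $\one=(1,\dots,1)$, and let $\cS$ be the tautological subbundle on $\Gr_{d,n}$. The map $\gamma\colon U_\cA\to\Gr_{d,n}$ given by $(t,b)\mapsto t^{-1}X_{\cA(b)}$ takes values in subspaces containing $\one$. On any projective compactification of $U_\cA$ to which $\gamma$ extends, we thus have the rank $r$ bundle $E=(\gamma^*\cS/\cO\cdot\one)^\vee$. We set
\[
	\kappa(\cA)=\int c_1(E)\,c_r(E).
\]
By the projection formula, this does not depend on the compactification.

\begin{theorem}
\label{milnorheight}
For every family $\cA$, we have $\lambda_k\geq 0$ for all $k$, and
\[
	\sum_{k\in\Z/n}\lambda_k\prod_{p\mid\gcd(k,n)}\Bigl(1-\frac1p\Bigr)=\frac{n}{12}\prod_{p\mid n}\Bigl(1-\frac1{p^2}\Bigr)\cdot\kappa(\cA),
\]
where $p$ runs over primes. Furthermore, $\kappa(\cA)\geq 0$ and
\[
	\hgt(F_\cA)\geq\frac{n}{2\pi^2}\,\kappa(\cA),
\]
and $\kappa(\cA)>0$ if $\cA$ is not isotrivial.
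\end{theorem}

We deduce this from a combinatorial formula for every $\lambda(\alpha)$. Each $b\in B$ gives a valuation of $\C(B)$, and hence a tropical linear space $\Trop_b(\cA)\subset\R^n/\R\one$. We call its one-dimensional cells \emph{edges}. The matroid attached to an edge $\eps$ has two connected components, with ground sets $S_\eps$ and $[n]\setminus S_\eps$, and $\eps$ is parallel to the indicator vector $e_{S_\eps}$. Let $\beta_\eps$ be the product of the beta invariants of the two components.

If $\eps$ is bounded, let $\ell_\eps$ be its lattice length. For unbounded edges we use a regularized length. Choose once and for all, for each nonempty proper subset $S\subset[n]$, elements $i_S\in S$ and $j_S\notin S$. If $\eps=v+\R_{\geq0}e_S$, set $\ell_\eps=v_{j_S}-v_{i_S}$. Finally, write $\alpha_S=\sum_{i\in S}\alpha_i$, and let $\vartheta\colon\R/\Z\to\R$ be the even function given by $\vartheta(x)=x(1-x)/2$ for $0\leq x\leq1$.

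\begin{theorem}
\label{tropicalformula}
For every family $\cA$ and every character $\alpha$,
\[
	\lambda(\alpha)=-\sum_{b\in\Sigma}\sum_{\eps}\beta_\eps\,\ell_\eps\,\vartheta(\alpha_{S_\eps})
	\qquad\text{and}\qquad
	\kappa(\cA)=-\sum_{b\in\Sigma}\sum_{\eps}\beta_\eps\,\ell_\eps,
\]
where $\eps$ runs over the edges of $\Trop_b(\cA)$.
\end{theorem}

We record two further consequences. Call $\alpha$ \emph{nonresonant} if $\alpha_S\neq0$ for all nonempty proper $S\subset[n]$. In view of Theorem \ref{tropicalformula}, the first consequence is a tropical criterion for the algebraicity of hypergeometric integrals along a curve.

\begin{corollary}
\label{finitemonodromy}
Let $\cA$ be a family and let $\alpha$ be a nonresonant character of order $m$. Then $\bH^r_\alpha$ has finite monodromy if and only if $\lambda(k\alpha)=0$ for all $k\in(\Z/m)^\times$.
\end{corollary}

\begin{corollary}
\label{taterigid}
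Let $\cA\in\Gr_\cM(\C)$, and suppose that $H^{d-1}(F_\cA)$ has only Hodge types $(p,p)$. Then the arrangement is rigid: the orbit of $\cA$ is a connected component of $\Gr_\cM$.
\end{corollary}

To prove Theorem \ref{tropicalformula}, we construct a semistable tropical compactification of an abelian cover of $U_\cA$ and apply the holomorphic Lefschetz formula to its deck transformations. Only the boundary strata lying along the edges of the $\Trop_b(\cA)$ contribute. Because $0<\#S_\eps<n$, the Milnor cover is ramified along every one of these edges. This is what allows us to recover $\kappa(\cA)$ from the $\lambda_k$ alone.

Several ingredients have precedents. The identity of characteristic classes \eqref{bcov} goes back to \cite{BCOV}. It was applied to degenerating families by Eriksson, Freixas i Montplet and Mourougane \cite{EFM} and by Mordant \cite{Mordant}, whose formula for Griffiths heights is the counterpart of our Proposition \ref{traces} for the trivial group and compact fibers. Equivariant versions of such computations appear in work of Maillot and R\"ossler \cite{MaillotRossler}. For $d=2$, degrees of Hodge eigenbundles were computed by Eskin, Kontsevich and Zorich \cite{EKZ} and by Fedorchuk \cite{Fedorchuk}. The map $\gamma$ is due to Kapranov \cite{Kapranov}, and our compactification follows \cite{HKT, Tevelev}. Up to sign, the $\beta_\eps$ are the weights of the one-dimensional Chern-Schwartz-MacPherson cycle of \cite{LRS}.

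\section{Preliminaries}

We collect here the results that we use about Hodge bundles, linear subspaces, tropical linear spaces, and abelian covers.

\subsection{Griffiths heights}
\label{prelimheights}

Let $\bH$ be a complex variation of Hodge structure on $B^\circ$ that is a direct summand of a polarizable integral variation. If its local monodromies are unipotent, then the Hodge filtration extends by subbundles to Deligne's canonical extension $\overline{\cH}$ \cite{Schmid}, and the \emph{Griffiths height} is
\[
	\hgt(\bH)=\sum_p p\deg\gr_F^p\overline{\cH}.
\]
Pulling back to a finite cover of $B$ multiplies this number by the degree of the cover. In general the local monodromies become unipotent on a finite cover, and we define $\hgt(\bH)$ by computing there and dividing by the degree. For a variation of mixed Hodge structure, we set $\hgt(\bH)=\sum_w\hgt(\gr^W_w\bH)$.

\begin{fact}[{\cite{Griffiths, Peters, Schmid}}]
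\label{positivity}
Let $\bH$ be pure. Then $\hgt(\bH)\geq0$. If $\hgt(\bH)=0$, then the Hodge filtration is flat and the monodromy is unitary. If the monodromy is finite, then $\bH$ becomes constant on a finite cover, and $\hgt(\bH)=0$.
\end{fact}

\begin{fact}[{\cite[Section 5]{SteenbrinkZucker}}]
\label{semistablehodge}
Let $\oV$ be smooth and projective, let $\pi\colon\oV\to B$ be a morphism, and let $D\subset\oV$ be a simple normal crossing divisor. Suppose that $\pi^*\Sigma$ is reduced and contained in $D$, and that $\oV$ and all strata of $D$ are smooth over $B^\circ$. Then the $i$th cohomology of the fibers of $\oV\setminus D\to B^\circ$ is a graded polarizable variation of mixed Hodge structure with unipotent local monodromies. Its filtrations extend to the canonical extension $\overline{\cH}{}^i$ so that each $\gr_F^p\gr^W_w\overline{\cH}{}^i$ is locally free, and there are natural isomorphisms
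\[
	\gr_F^p\overline{\cH}{}^i\cong R^{i-p}\pi_*\Omega^p_{\oV/B}(\log D).
\]
\end{fact}

\subsection{Linear subspaces}
\label{prelimlinear}

Let $N=\Z^n/\Z\one$ be the cocharacter lattice of $T$. For a $d$-dimensional subspace $X\subset\C^n$, set $U_X=\bP(X)\cap T$. This is empty if the matroid of $X$ has a loop. Otherwise, $(-1)^{d-1}\chi(U_X)$ is the beta invariant of the matroid, which is positive if the matroid is connected \cite{Crapo}. If the matroid is loop-free with components on $S_1,\dots,S_c$, then $U_X$ is stable under the $(c-1)$-dimensional subtorus generated by the cocharacters $e_{S_j}$. The quotient is the product of the projective complements of the components.

The Pl\"ucker coordinates $P_I$, for $I$ a basis of $\cM$, embed $\Gr_\cM$ as a closed subvariety of the dense torus $\mathbb{T}$ of a projective space. The action of $T$ is through a homomorphism $T\to\mathbb{T}$. This homomorphism is injective, because any two elements of a connected matroid are related by a basis exchange. Choose a splitting $\mathbb{T}=T\times\mathbb{T}'$, and set
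\[
	Z_\cM=\Gr_\cM\cap\mathbb{T}'.
\]
Then $\Gr_\cM\cong T\times Z_\cM$. The orbits in $\Gr_\cM$ are separated by the characters of $\mathbb{T}/T$, that is, by the $T$-invariant functions of the form $P_{I_1}\cdots P_{I_c}/P_{J_1}\cdots P_{J_c}$. We call such a function an \emph{invariant monomial of length $c$}.

\subsection{Tropical linear spaces}

Let $\cA$ be a family and let $b\in B$. For $w\in N_\R$, the bases $I$ of $\cM$ that minimize
\[
	\ord_bP_I(\cA)-\sum_{i\in I}w_i
\]
are the bases of a matroid $\cM_{b,w}$. The sets on which $\cM_{b,w}$ is constant are the relative interiors of the cells of a polyhedral complex $\cC_b$ with support $N_\R$. If $\cM_{b,w}$ has components on $S_1,\dots,S_c$, then the cell of $w$ has dimension $c-1$, and its directions are spanned by the $e_{S_j}$. The tropical linear space $\Trop_b(\cA)$ is the subcomplex on which $\cM_{b,w}$ is loop-free. See \cite{Speyer}.

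If $B'\to B$ is a finite cover and $b'$ lies over $b$ with ramification index $k$, then $\cC_{b'}$ is the dilation of $\cC_b$ by $k$. Thus both sides of each formula in Theorem \ref{tropicalformula} are multiplied by the degree of the cover, and we are free to replace $B$ by $B'$.

\subsection{Abelian covers}
\label{prelimcovers}

We view a character as a homomorphism $\alpha\colon N\to\Q/\Z$, so that $\alpha(e_S)=\alpha_S$. Let $N'\subset N$ be a sublattice of finite index, and let $T'$ be the torus with cocharacter lattice $N'$. The kernel of $T'\to T$ is
\[
	G=\{\exp(2\pi iw)\mid w\in N\}\cong N/N'.
\]
Each $\alpha$ that vanishes on $N'$ defines a character $\chi_\alpha(\exp(2\pi iw))=e^{2\pi i\alpha(w)}$ of $G$. The direct image of the constant sheaf under $T'\to T$ is the sum of the corresponding $L_\alpha$, and we normalize the action so that $L_\alpha$ is the $\chi_\alpha$-eigensheaf. The opposite convention would give the same formulas, since $\vartheta$ is even.

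We write $V_X\subset T'$ and $V_\cA\subset T'\times B^\circ$ for the preimages of $U_X$ and $U_\cA$. They need not be connected. If $N'$ is the kernel of $(1/n,\dots,1/n)$, then $T'=\{x_1\cdots x_n=1\}$ and $V_\cA$ is the family of Milnor fibers.

For a primitive $u\in N$, let $m(u)$ be the least positive integer with $m(u)u\in N'$. The cocharacter $m(u)u$ identifies $\bG_m$ with a subtorus $T'_u\subset T'$, and we let $s_u\colon T'_u\to\bG_m$ be the inverse isomorphism. The group $G\cap T'_u$ is cyclic of order $m(u)$. It is generated by $\exp(2\pi iu)$, on which $s_u$ takes the value $e^{2\pi i/m(u)}$.

\section{Tropical compactifications over a curve}
\label{compactificationsection}

Throughout Sections \ref{compactificationsection}, \ref{intersectionsection}, and \ref{heightsection}, we fix a family $\cA$ and a finite index sublattice $N'\subset N$. In this section we construct a $G$-equivariant semistable compactification of $V_\cA$. Define
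\[
	\gamma\colon T'\times B^\circ\to\Gr_{d,n},\qquad (t,b)\mapsto t^{-1}X_{\cA(b)},
\]
where $T'$ acts through $T$.

\begin{lemma}
\label{fans}
After replacing $B$ by a finite cover, there exist a complete unimodular fan $\Delta$ in $N'$ and, for each $b\in\Sigma$, a unimodular fan $\Delta_b$ in $N'\oplus\Z$ supported on $N_\R\times\R_{\geq0}$, with the following properties.
\begin{enumerate}[(i)]
\item The cones of $\Delta_b$ in $N_\R\times\{0\}$ are those of $\Delta$, and every other ray of $\Delta_b$ is generated by a vector $(v,1)$ with $v\in N'$.
\item The complex $\cP_b$ obtained by slicing $\Delta_b$ at height one refines $\cC_b$.
\item Let $Y\to B$ be obtained by gluing $Y(\Delta)\times B^\circ$, where $Y(\Delta)$ is the toric variety of $\Delta$, to the toric schemes over $\cO_{B,b}$ defined by the $\Delta_b$. Then $Y$ is smooth and projective, and $\gamma$ extends to $Y$.
\item If $x$ lies in the orbit $O_\sigma\subset Y$ of a cell $\sigma\in\cP_b$ and $w\in\relint(\sigma)$, then $\gamma(x)$ has matroid $\cM_{b,w}$.
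\end{enumerate}
\end{lemma}

\begin{proof}
Start with the normal fan of the polyhedron
\[
	\conv\{(-e_I,\ord_bP_I(\cA))\mid\text{$I$ a basis of $\cM$}\}+\R_{\geq0}(0,1),
\]
translated so as to lie in $\Hom(N,\R)\oplus\R$. Because $\cM$ is connected, the polyhedron has full dimension, so the cones of this fan are pointed. The slice at height one is $\cC_b$, and the part at height zero does not depend on $b$. The resulting toric schemes therefore glue to a proper $B$-scheme.

The Pl\"ucker coordinates of $\gamma$ are $P_I(\cA)\prod_{i\in I}t_i^{-1}$. Up to units of $\cO_{B,b}$, these are the monomials whose exponents appear above. Thus $\gamma$ extends, and $\gamma^*\cO(1)$ is relatively ample. The coordinates that are nonzero on an orbit are those whose order is minimal on the relative interior of its cone. This gives (iv) for these fans and all their refinements.

Glue the fans along their common part at height zero, and perform star subdivisions until all cones are unimodular. Each cone, with its lattice, is now the direct sum of a face at height zero and a face whose rays have positive height. The faces of the second kind are the cones over a compact polyhedral complex. By the combinatorial semistable reduction theorem \cite[Chapter III, Theorem 4.1]{KKMS}, there is a $k>0$ for which these faces have a projective subdivision that is unimodular for $N'\oplus k\Z$ and has all its primitive ray generators at height $k$. Taking joins with the faces at height zero extends this to a projective unimodular subdivision of all the fans. Finally, pass to a cover of $B$ whose ramification index is $k$ at every point over $\Sigma$. This replaces $N'\oplus\Z$ by $N'\oplus k\Z$.
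\end{proof}

We fix such fans, and we note that $\gamma(tx)=t^{-1}\gamma(x)$ for $t\in T'$ and $x\in Y$. Let $\oV\subset Y$ be the zero scheme of the section of $\cO^n/\gamma^*\cS$ defined by $\one$. It is stable under $G$, and its intersection with $T'\times B^\circ$ is $V_\cA$. Let $\pi\colon\oV\to B$ be the projection, and set
\[
	D=\oV\setminus V_\cA,\qquad E=(\gamma^*\cS|_{\oV}/\cO\cdot\one)^\vee.
\]

\begin{proposition}
\label{compactification}
The scheme $\oV$ is smooth of pure dimension $r+1$ and is transverse to every $T'$-orbit in $Y$. The pair $(\oV,D)$ satisfies the hypotheses of Fact \ref{semistablehodge}, and there is a $G$-equivariant isomorphism
\[
	\Omega^1_{\oV/B}(\log D)\cong E.
\]
\end{proposition}

\begin{proof}
Let $x\in\oV$, let $X=\gamma(x)$, and let $\xi\in\Lie T'=\C^n/\C\one$. At the point $\exp(z\xi)x$, the defining section is the class of $\one$ modulo $\exp(-z\xi)X$. Multiplication by $\exp(z\xi)$ identifies this with the class of $\exp(z\xi)\one$ modulo $X$. The derivative of the section along the orbit of $x$ is therefore the projection
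\[
	\C^n/\C\one\to\C^n/X,
\]
which is surjective. This proves the first statement. By transversality, $(\oV,D)$ inherits the hypotheses of Fact \ref{semistablehodge} from $Y$ and its toric boundary. The relative logarithmic tangent bundle of $Y$ is $\Lie T'\otimes\cO$, and that of $\oV$ is the kernel of the above surjection, which is $E^\vee$.
\end{proof}

We write $c_i=c_i(E)$. Since $V_\cA$ is dense in $\oV$ and covers $U_\cA$ with degree $\#G$, the projection formula gives
\begin{equation}
\label{kappacover}
	\int_{\oV}c_1c_r=\#G\cdot\kappa(\cA).
\end{equation}

\section{Intersection numbers on the boundary}
\label{intersectionsection}

In this section we express certain intersection numbers on $\oV$ in terms of the edges of the $\Trop_b(\cA)$.

We identify each ray of $\Delta$ with its primitive generator $\rho\in N'$. Restricting the toric divisors of $Y$ to $\oV$ gives a \emph{horizontal} divisor $D_\rho$ for each ray $\rho$ of $\Delta$, and a \emph{vertical} divisor $D_{b,v}$ for each $b\in\Sigma$ and each vertex $v$ of $\cP_b$. These divisors are smooth, but they may be empty or disconnected. Their sum is $D$, and the vertical ones sum to $\pi^*\Sigma$. We write $D_j$ for a divisor of either kind.

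\begin{lemma}
\label{horizontalvanishing}
If $\rho\neq\rho'$ are rays of $\Delta$, then $c_r\cdot D_\rho=0$ and $c_{r-1}\cdot D_\rho D_{\rho'}=0$.
\end{lemma}

\begin{proof}
For $x\in D_\rho$, the subspace $\gamma(x)$ contains $\one$ and is stable under the one-parameter subgroup $\rho$. Therefore $\gamma(x)/\C\one$ contains the vector $\rho$. Thus $E^\vee$ has a nowhere vanishing section on $D_\rho$, and it has two everywhere independent sections on $D_\rho\cap D_{\rho'}$.
\end{proof}

\begin{lemma}
\label{edgenumber}
Let $\sigma$ be a one-dimensional cell of $\cP_b$, bounded or not, with primitive direction $u\in N$. Let $D_j$ and $D_{j'}$ be the divisors given by the two rays of the corresponding cone of $\Delta_b$. Then
\[
	c_{r-1}\cdot D_jD_{j'}=\begin{cases}\#G\cdot\beta_\eps/m(u), & \text{$\sigma$ lies in an edge $\eps$ of $\Trop_b(\cA)$},\\ 0, & \text{otherwise}.\end{cases}
\]
\end{lemma}

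\begin{proof}
The intersection $D_j\cap D_{j'}$ is a simple normal crossing compactification of $\oV\cap O_\sigma$, of dimension $r-1$. Its logarithmic tangent bundle is the quotient of $E^\vee$ by the trivial line bundle spanned by $u$. By the logarithmic Gauss-Bonnet formula,
\[
	c_{r-1}\cdot D_jD_{j'}=(-1)^{r-1}\chi(\oV\cap O_\sigma).
\]
Choose $x\in O_\sigma$ and set $X=\gamma(x)$. The isomorphism $T'/T'_u\to O_\sigma$ given by $t\mapsto tx$ identifies $V_X/T'_u$ with $\oV\cap O_\sigma$. This variety is an \'etale cover of $U_X/T_u$ of degree $\#G/m(u)$, where $T_u\subset T$ is the image of $T'_u$.

The matroid of $X$ is $\cM_{b,w}$ for $w\in\relint(\sigma)$. It has at least two components, because the cell of $w$ in $\cC_b$ contains $\sigma$. If it has a loop, then $U_X$ is empty. If it has three or more components, then a positive-dimensional torus acts freely on $U_X/T_u$, so $\chi(U_X/T_u)=0$. The remaining case is the one where $\sigma$ lies in an edge $\eps$. Then $U_X/T_u$ is the product of the projective complements of the two components, so its Euler characteristic is $(-1)^{r-1}\beta_\eps$.
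\end{proof}

Let $\cI$ be the set consisting of the rays of $\Delta$ and the bounded one-dimensional cells of all the $\cP_b$. For $\tau\in\cI$, let $u_\tau\in N$ be a primitive vector in the direction of $\tau$, and set
\[
	a_\tau=\begin{cases}c_{r-1}\cdot D_\rho^2, & \tau=\rho,\\ c_{r-1}\cdot D_{b,v}D_{b,v'}, & \tau=[v,v']\in\cP_b.\end{cases}
\]

\begin{proposition}
\label{edgesum}
Let $f$ be a function on the primitive vectors of $N$ with $f(-u)=f(u)$. Then
\[
	\sum_{\tau\in\cI}a_\tau\,m(u_\tau)^2f(u_\tau)=\#G\sum_{b\in\Sigma}\sum_\eps\beta_\eps\,\ell_\eps\,f(e_{S_\eps}).
\]
\end{proposition}

\begin{proof}
Let $\eps$ be an edge with primitive direction $u$, and let $m=m(u)$. By unimodularity, each bounded one-dimensional cell of $\cP_b$ in $\eps$ has length $m$ with respect to $N$. By Lemma \ref{edgenumber}, it contributes $\#G\cdot\beta_\eps mf(u)$ to the left side. Thus a bounded edge contributes equally to the two sides. Bounded cells that lie in no edge contribute nothing.

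Now let $\rho=mu$ be a ray of $\Delta$, with $u\in N$ primitive and $m=m(u)$. Choose $\varphi\in\Hom(N,\Z)$ with $\varphi(u)=1$, taking $\varphi(w)=w_{i_S}-w_{j_S}$ if $u=e_S$. The monomial with exponent $\varphi$ has divisor
\[
	\sum_{\rho'}\varphi(\rho')D_{\rho'}+\sum_{b,v}\varphi(v)D_{b,v}
\]
on $\oV$. Intersecting with $c_{r-1}D_\rho$ and using Lemma \ref{horizontalvanishing}, we get
\[
	m\,a_\rho=-\sum_{b,v}\varphi(v)\;c_{r-1}\cdot D_\rho D_{b,v}.
\]
By Lemma \ref{edgenumber}, this sum reduces to one term for each edge of the form $\eps=v_\eps+\R_{\geq0}u$. If $\eps$ contains $k_\eps$ bounded one-dimensional cells of $\cP_b$, then its term has $v=v_\eps+k_\eps mu$. Since $\varphi(v_\eps)=-\ell_\eps$,
\[
	m^2a_\rho=\#G\sum_\eps\beta_\eps(\ell_\eps-k_\eps m).
\]
After multiplication by $f(u)$, the terms involving $k_\eps$ cancel the contributions of the bounded cells inside these edges. Every unbounded edge occurs for exactly one $\rho$, so the proposition follows.
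\end{proof}

\section{Heights of rank one local systems}
\label{heightsection}

In this section we prove Theorem \ref{tropicalformula}. For $g\in G$, set
\[
	\Lambda(g)=\sum_{\alpha(N')=0}\chi_\alpha(g)\lambda(\alpha).
\]

\begin{proposition}
\label{traces}
We have
\[
	\Lambda(1)=\frac1{12}\Bigl(\#G\cdot\kappa(\cA)+\sum_{\tau\in\cI}a_\tau\Bigr),
\]
and for $g\neq1$,
\[
	\Lambda(g)=\sum_{\substack{\tau\in\cI\\ g\in T'_{u_\tau}}}\frac{a_\tau}{|1-s_{u_\tau}(g)|^2}.
\]
\end{proposition}

We first explain how this proposition gives the theorem.

\begin{proof}[Proof of Theorem \ref{tropicalformula}]
For $\zeta=e^{2\pi i/m}$ and $a\in\Z/m$, we have
\begin{equation}
\label{fourier}
	\sum_{j=1}^{m-1}\frac{\zeta^{-ja}}{|1-\zeta^j|^2}=\frac{m^2-1}{12}-m^2\vartheta(a/m).
\end{equation}
Indeed, both sides have mean zero as functions of $a$, and both have second difference equal to $1$ at $a\neq0$ and to $1-m$ at $a=0$.

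Given $\alpha$, take $N'=\ker\alpha$. By Fourier inversion on $G$, Proposition \ref{traces}, and \eqref{fourier} applied to the groups $G\cap T'_{u_\tau}$,
\[
	\lambda(\alpha)=\frac{\kappa(\cA)}{12}+\frac1{\#G}\sum_{\tau\in\cI}a_\tau\,m(u_\tau)^2\Bigl(\frac1{12}-\vartheta(\alpha(u_\tau))\Bigr).
\]
By Proposition \ref{edgesum}, this says that
\begin{equation}
\label{almostformula}
	\lambda(\alpha)=\frac1{12}\Bigl(\kappa(\cA)+\sum_{b,\eps}\beta_\eps\ell_\eps\Bigr)-\sum_{b,\eps}\beta_\eps\ell_\eps\,\vartheta(\alpha_{S_\eps}).
\end{equation}
The cohomology of an arrangement complement is generated by the forms $d\log(x_i/x_j)$, so the variations $\bH^i_0$ are constant and $\lambda(0)=0$. Setting $\alpha=0$ in \eqref{almostformula} therefore gives the formula for $\kappa(\cA)$. The formula for $\lambda(\alpha)$ then follows from \eqref{almostformula}.
\end{proof}

\subsection{Proof of Proposition \ref{traces}}

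We begin by describing the fixed locus of $g\in G$. For a set $J$ of indices, let $D_J=\bigcap_{j\in J}D_j$.

\begin{lemma}
\label{fixedlocus}
The fixed locus $\oV{}^g$ is a disjoint union of strata $D_J$, where $g$ acts on the conormal line of each $D_j$, $j\in J$, by a scalar $s_j\neq1$. If $g\neq1$, the sets $J$ with $\#J\leq2$ that occur are the following.
\begin{enumerate}[(a)]
\item For each ray $\rho$ with $g\in T'_{u_\rho}$, the single index $\rho$. The scalar is $s_{u_\rho}(g)^{\pm1}$.
\item For each bounded cell $\tau\in\cI$ with $g\in T'_{u_\tau}$, the two vertices of $\tau$. The scalars are $s_{u_\tau}(g)$ and its inverse.
\item Certain pairs of horizontal indices.
\end{enumerate}
\end{lemma}

\begin{proof}
The chart of a unimodular cone of $\Delta$ or $\Delta_b$ is a product of affine lines and copies of $\bG_m$, and $g$ acts on it diagonally. There are fixed points exactly when $g$ acts trivially on the $\bG_m$ factors, and then the fixed locus is cut out by the coordinates on which $g$ acts nontrivially. Thus the sets $J$ are the sets of rays $\rho_j$ of those cones for which $g=\prod_{j\in J}\rho_j(z_j)$ with all $z_j\neq1$. Since $g$ acts trivially on $B$ and the vertical rays have height one, the product of the $z_j$ over the vertical indices is $1$. In particular, $J$ cannot contain exactly one vertical index. If $J$ consists of two vertical indices $v,v'$, then $g=(v-v')(z)$ for some $z\neq1$. This gives the list.
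\end{proof}

Let $\td(y)=y/(1-e^{-y})=\exp(y/2-y^2/24+\cdots)$, and set
\[
	\Psi=\Td(E^\vee)\sum_p(-1)^{r-p}p\,\ch(\wedge^pE).
\]
Let $y_1,\dots,y_r$ be the Chern roots of $E$. Differentiating $\sum_p(-z)^p\ch(\wedge^pE)=\prod_i(1-ze^{y_i})$ at $z=1$, we find
\begin{equation}
\label{bcov}
	\Psi=\sum_{i=1}^r\td(y_i)\prod_{j\neq i}y_j=c_{r-1}+\frac r2c_r+\frac1{12}c_1c_r.
\end{equation}
Terms of higher degree vanish because $\dim\oV=r+1$. Let $D^{\mathrm h}$ and $D^{\mathrm v}=\pi^*\Sigma$ be the sums of the horizontal and of the vertical divisors.

\begin{lemma}
\label{lefschetz}
With $J$ and $s_j$ as in Lemma \ref{fixedlocus},
\[
	\Lambda(g)=\sum_J\int_{D_J}\Psi\cdot e^{-D^{\mathrm v}/2}\prod_{j\notin J}\td(D_j)\prod_{j\in J}\frac1{1-s_je^{-D_j}}.
\]
\end{lemma}

\begin{proof}
By Fact \ref{semistablehodge} and Proposition \ref{compactification},
\[
	\lambda(\alpha)=\sum_{p,q}(-1)^{r-p-q}\,p\,\deg(R^q\pi_*\wedge^pE)_{\chi_\alpha}.
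\]
Let $K$ be a line bundle on $B$ of degree one less than the genus. By Riemann-Roch, the degree of a vector bundle on $B$ is the Euler characteristic of its twist by $K$. By the Leray spectral sequence, $\Lambda(g)$ is therefore the trace of $g$ on the virtual representation
\[
	\sum_{p,q}(-1)^{r-p-q}\,p\,H^q(\oV,\wedge^pE\otimes\pi^*K).
\]
Since $\gamma$ and $\pi$ are $G$-invariant, $g$ acts trivially on the fibers of $E$ and $\pi^*K$ at fixed points. The holomorphic Lefschetz formula \cite{AtiyahSinger} thus gives
\[
	\Lambda(g)=\sum_J\int_{D_J}\frac{\Psi}{\Td(E^\vee)}\,\pi^*\!\ch(K)\,\Td(D_J)\prod_{j\in J}\frac1{1-s_je^{-D_j}}.
\]
Here $\ch(K)=\Td(B)^{-1}$ and $\Td(D_J)=\Td(\oV)/\prod_{j\in J}\td(D_j)$. The logarithmic tangent bundle $T_{\oV}(-\log D)$ is an extension of $\pi^*T_B(-\Sigma)$ by $E^\vee$, and it is a subsheaf of $T_{\oV}$ with quotient $\bigoplus_j\cO_{D_j}(D_j)$. Hence
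\[
	\Td(\oV)=\Td(E^\vee)\,\pi^*\!\Td(B)\,e^{-D^{\mathrm v}/2}\prod_j\td(D_j),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{traces}]
For $g=1$, only $J=\emptyset$ occurs, and the integrand of Lemma \ref{lefschetz} is
\[
	\Psi\cdot\Bigl(1+\frac12D^{\mathrm h}+\frac18(D^{\mathrm h})^2-\frac1{24}\sum_jD_j^2+\cdots\Bigr).
\]
By \eqref{bcov} and Lemma \ref{horizontalvanishing}, its integral is
\[
	\frac1{12}\int_{\oV}c_1c_r+\frac1{12}\sum_\rho a_\rho-\frac1{24}\sum_{b,v}c_{r-1}\cdot D_{b,v}^2.
\]
Because $(D^{\mathrm v})^2=0$, the last sum equals $-2\sum a_\tau$, where $\tau$ runs over the bounded cells in $\cI$. With \eqref{kappacover}, this gives the formula for $\Lambda(1)$.

Now let $g\neq1$. The class $\Psi$ begins in degree $r-1$, so strata with $\#J\geq3$ contribute nothing. Strata of type (c) contribute nothing by Lemma \ref{horizontalvanishing}. A stratum of type (b), with scalars $s$ and $s^{-1}$, contributes $a_\tau/|1-s|^2$. For a stratum $D_\rho$ of type (a) with scalar $s$, the integrand is
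\[
	\Bigl(c_{r-1}+\frac r2c_r\Bigr)\Bigl(1+\frac12\sum_{\rho'\neq\rho}D_{\rho'}+\cdots\Bigr)\Bigl(\frac1{1-s}-\frac{s}{(1-s)^2}D_\rho+\cdots\Bigr).
\]
By Lemma \ref{horizontalvanishing}, its integral over $D_\rho$ is $-sa_\rho/(1-s)^2=a_\rho/|1-s|^2$.
\end{proof}

\begin{example}
\label{fourpoints}
Consider the forms $x,\ x-y,\ y,\ x-ty$ over $\C(t)$. Then $\Sigma=\{0,1,\infty\}$. Each $\Trop_b(\cA)$ is a tree with one bounded edge, of length one, and all $\beta_\eps$ equal $1$. For each $i$, the regularized lengths of the three edges in the direction $e_i$ sum to $-1$. Thus $\kappa(\cA)=1$ and
\[
	\lambda(\alpha)=\sum_{i=1}^4\vartheta(\alpha_i)-\sum_{i=1}^3\vartheta(\alpha_i+\alpha_4).
\]
This gives $\lambda_1=\lambda_3=0$ and $\lambda_2=1/2$, the height of the Legendre family. Accordingly, $\gr^WH^1(F_{\cA(t)},\Q)$ is the sum of a fixed Hodge structure and the first cohomology of the Legendre curve. So parameters $t$ with isogenous Legendre curves give the same class $[F_{\cA(t)}]_{\mathrm{Hdg}}$.
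\end{example}

\section{The height of the Milnor fiber}

Let $\cA$ be a family. In this section we prove Theorem \ref{milnorheight} and Corollary \ref{finitemonodromy}. We begin with two positivity statements.

\begin{proposition}
\label{kappapositive}
We have $\kappa(\cA)\geq0$. If $f$ is an invariant monomial of length $c$, then the rational function $f(\cA)$ on $B$ satisfies
\[
	\beta(\cM)\deg f(\cA)\leq c\,\kappa(\cA).
\]
In particular, $\kappa(\cA)>0$ if $\cA$ is not isotrivial.
\end{proposition}

\begin{proof}
We may pass to a finite cover of $B$ and use the compactification $\oV$ with $N'=N$. The bundle $E$ is globally generated, so a general section vanishes along a smooth curve $\Gamma$ representing $c_r$, and $\Gamma$ has no component contained in $D$. Because $\det E=\gamma^*\cO(1)$,
\[
	\kappa(\cA)=\sum_{\Gamma'}\deg\gamma^*\cO(1)|_{\Gamma'}\geq0,
\]
where $\Gamma'$ runs over the components of $\Gamma$. By the logarithmic Gauss-Bonnet formula on a general fiber of $\pi$, the degrees of the maps $\Gamma'\to B$ sum to $\beta(\cM)$.

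Since $f$ is $T$-invariant, $f(\cA)\circ\pi=f\circ\gamma$ on $\oV\setminus D$. On each $\Gamma'$, this function is therefore a ratio of two nonzero sections of $\gamma^*\cO(c)$. Hence
\[
	\deg(\Gamma'\to B)\deg f(\cA)\leq c\deg\gamma^*\cO(1)|_{\Gamma'},
\]
and summing gives the inequality. If $\cA$ is not isotrivial, then some $f(\cA)$ is nonconstant, and $\beta(\cM)>0$ because $\cM$ is connected.
\end{proof}

Suppose that $\alpha$ is nonresonant. Then $L_\alpha$ has nontrivial monodromy around every boundary divisor of the wonderful compactification of each complement, so its cohomology agrees with its compactly supported cohomology. As the complements are affine, $\bH^i_\alpha=0$ for $i\neq r$, and $\bH^r_\alpha$ is pure. See \cite{ESV}. In particular, $\lambda(\alpha)=\hgt(\bH^r_\alpha)$.

\begin{proposition}
\label{lambdapositive}
For every character $\alpha$, we have $\lambda(\alpha)\geq0$.
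\end{proposition}

\begin{proof}
For nonresonant $\alpha$, this follows from Fact \ref{positivity}. Nonresonant characters are dense in $\Hom(N,\R/\Z)$, and by Theorem \ref{tropicalformula}, the function $\lambda$ extends continuously to this torus.
\end{proof}

\begin{lemma}
\label{averaging}
For every integer $s$ with $0<s<n$,
\[
	\sum_{k\in\Z/n}\vartheta(ks/n)\prod_{p\mid\gcd(k,n)}\Bigl(1-\frac1p\Bigr)=\frac n{12}\prod_{p\mid n}\Bigl(1-\frac1{p^2}\Bigr).
\]
\end{lemma}

\begin{proof}
From $\sum_{a\in\Z/m}\vartheta(a/m)=(m^2-1)/(12m)$, we get
\[
	\sum_{j\in\Z/m}\vartheta(js/m)=\frac{m^2-\gcd(m,s)^2}{12m}.
\]
The product on the left side of the lemma equals $\sum_{e\mid\gcd(k,n)}\mu(e)/e$, where $\mu$ is the M\"obius function. Exchanging the sums and taking $m=n/e$, we see that the left side equals
\[
	\frac1{12n}\sum_{e\mid n}\mu(e)\bigl((n/e)^2-\gcd(n/e,s)^2\bigr).
\]
The terms $(n/e)^2$ give the right side. Since $n$ does not divide $s$, there is a prime $p$ with $\ord_ps<\ord_pn$. For $e\mid n$ prime to $p$, we have $\gcd(n/e,s)=\gcd(n/(pe),s)$. Thus the remaining terms cancel in pairs.
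\end{proof}

\begin{proof}[Proof of Theorem \ref{milnorheight}]
By Theorem \ref{tropicalformula},
\[
	\lambda_k=-\sum_{b,\eps}\beta_\eps\ell_\eps\,\vartheta(k\cdot\#S_\eps/n).
\]
We have $0<\#S_\eps<n$ for every edge, so the identity follows from Lemma \ref{averaging} and the formula for $\kappa(\cA)$. The statements about signs are Propositions \ref{kappapositive} and \ref{lambdapositive}. The lower bound on $\hgt(F_\cA)$ follows, because the coefficient of each $\lambda_k$ is at most $1$ and $\prod_{p\mid n}(1-p^{-2})\geq6/\pi^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finitemonodromy}]
The local systems $\bH^r_{k\alpha}$, for $k\in(\Z/m)^\times$, are Galois conjugate, and their sum is the complexification of an integral local system. If one has finite monodromy, then all do, and their heights vanish by Fact \ref{positivity}. If all their heights vanish, then by Fact \ref{positivity} the monodromy of the sum is unitary. As it preserves a lattice, it is finite.
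\end{proof}

\section{Monodromy on the top cohomology}

Theorem \ref{milnorheight} involves the cohomology of the Milnor fiber in all degrees. In this section we show that the variation is visible in the top degree.

\begin{theorem}
\label{infinitemonodromy}
If the family $\cA$ is not isotrivial, then the monodromy of $\pi_1(B^\circ)$ on $\gr^WH^{d-1}(F_{\cA(b)},\Q)$ is infinite.
\end{theorem}

The next proposition is a version with monodromy of the propagation of cohomology jump loci in \cite{DSY}. Let $R=\C[N]$, and let $\cR$ be the tautological local system of free rank one $R$-modules on $T$. We use the abelian duality theorem: if $X$ is a $d$-dimensional subspace with loop-free matroid, then $H^i(U_X,\cR)=0$ for $i\neq r$. See \cite{DSY}, or \cite{LMW} for arbitrary smooth closed subvarieties of a torus.

\begin{proposition}
\label{propagation}
For every character $\alpha$ and every $i$, each irreducible constituent of the local system $\bH^i_\alpha$ is a constituent of $\bH^r_\alpha$.
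\end{proposition}

\begin{proof}
The map $\pi\colon U_\cA\to B^\circ$ is a topological fiber bundle whose fibers have finite homotopy type. By abelian duality, $R\pi_*\cR=\cH[-r]$, where $\cH$ is a local system of finitely generated $R$-modules. Let $\mathfrak m\subset R$ be the maximal ideal with $L_\alpha=\cR/\mathfrak m\cR$. The Koszul resolution of $R/\mathfrak m$ identifies $\bH_\alpha^{r-j}$ with the $j$th Koszul homology of $\cH$. In particular, $\bH^r_\alpha=\cH/\mathfrak m\cH$.

Let $C\subset\cH^{\oplus a}$ be the local system of Koszul cycles in degree $j$. Koszul homology is annihilated by $\mathfrak m$, so $\bH_\alpha^{r-j}$ is a quotient of $C/\mathfrak mC$. By the Artin-Rees lemma, $C\cap\mathfrak m^k\cH^{\oplus a}\subset\mathfrak mC$ for some $k$. Thus $\bH^{r-j}_\alpha$ is a subquotient of $(\cH/\mathfrak m^k\cH)^{\oplus a}$. The monodromy is $R$-linear, so each $\mathfrak m^l\cH/\mathfrak m^{l+1}\cH$ is a quotient of a sum of copies of $\cH/\mathfrak m\cH$. The proposition follows.
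\end{proof}

\begin{proof}[Proof of Theorem \ref{infinitemonodromy}]
Suppose that the monodromy is finite. After passing to a finite cover of $B$, we may assume that it is trivial. By Proposition \ref{propagation}, every constituent of every $H^i(F_{\cA(b)},\C)$ is then trivial. Polarizable pure variations have semisimple monodromy \cite{Deligne}, so every $\gr^WH^i(F_{\cA(b)},\C)$ has trivial monodromy. Fact \ref{positivity} now gives $\hgt(F_\cA)=0$, which contradicts Theorem \ref{milnorheight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{taterigid}]
We may assume that $\cA\in Z_\cM$. If $\cA$ is not isolated in $Z_\cM$, then the normalization of a curve through $\cA$ gives a family that is not isotrivial and has $\cA$ as a member. Hodge numbers are constant in a variation, so each $\gr^W_wH^{d-1}$ of this family has a single Hodge type. Its polarization is then definite, so its monodromy is finite. This contradicts Theorem \ref{infinitemonodromy}.
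\end{proof}

\section{Torelli theorems for the Milnor fiber}

In this section we prove Theorems \ref{torelli} and \ref{additivetorelli}. Two standard lemmas reduce them to statements about curves.

\begin{lemma}
\label{hodgeloci}
Let $Z$ be a smooth variety, and let $\bV$ and $\bV'$ be finite direct sums of polarized integral pure variations of Hodge structure on $Z$. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item For infinitely many $z$, the fibers $\bV_z$ and $\bV'_z$ are isomorphic as polarized integral Hodge structures.
\item For uncountably many $z$, they are isomorphic as rational Hodge structures.
\end{enumerate}
Then there is a nonconstant morphism from a smooth connected curve to $Z$ along which $\bV_\Q$ and $\bV'_\Q$ pull back to isomorphic variations.
\end{lemma}

\begin{proof}
Consider the polarized variation $\bigoplus_w\Hom(\bV_w,\bV'_w)$ of weight zero, where $w$ denotes the weight. By the theorem of Cattani, Deligne and Kaplan \cite[Theorem 1.1]{CDK}, for each $c$ the pairs $(z,h)$, with $h$ an integral Hodge class at $z$ of self-intersection at most $c$, form an algebraic variety that is finite over $Z$. The rank of $h$ is locally constant on this variety, so the pairs for which $h$ is a rational isomorphism form a union $Z_c$ of connected components.

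An isometry has self-intersection equal to the rank of $\bV$. Thus in case (a), some $Z_c$ is infinite. In case (b), the union of the $Z_c$ over all integers $c$ is uncountable, so again some $Z_c$ is infinite. The normalization of an irreducible curve in $Z_c$ has the required property.
\end{proof}

The next lemma is proved as in the case of abelian varieties, which is due to Narasimhan and Nori \cite{NarasimhanNori}.

\begin{lemma}
\label{polarizations}
Up to automorphisms, an integral pure Hodge structure $H$ has finitely many integral polarizations of a given discriminant.
\end{lemma}

\begin{proof}
We may assume that $H$ has a polarization $Q$. The algebra $A=\End(H_\Q)$ of Hodge endomorphisms is semisimple. The isotypic components $H_i$ of $H_\Q$ are mutually orthogonal, so the adjoint involution $\dagger$ preserves each simple factor of $A$. Every integral polarization has the form $Q(a\,\cdot\,,\cdot\,)$, where $a=a^\dagger$ lies in a fixed lattice. This lattice is stable under the action $a\mapsto g^\dagger ag$ of $\Aut(H)$. The numbers $\det(a|H_i)$ are nonzero rationals with bounded denominators, and the discriminant fixes their product. Hence they take finitely many values, and we may fix these values.

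The self-adjoint $a\in A_\C$ with these determinants form a closed set. This set is a single orbit of the reductive $\Q$-group $\{g\in A^\times\mid\det(g|H_i)=\pm1\text{ for all }i\}$. Indeed, $a'=g^\dagger ag$ for $g=a^{-1/2}a'^{1/2}$, where the square roots are chosen to be polynomials in $a$ and $a'$. By Borel and Harish-Chandra \cite[Theorem 6.9]{BHC}, the lattice points in a closed orbit of a reductive $\Q$-group form finitely many orbits under its group of integral points. Here that group is $\Aut(H)$.
\end{proof}

By resolution of singularities and generic smoothness, we can partition $Z_\cM$ into finitely many smooth connected subvarieties, over each of which the $\gr^W_wH^i(F_\cA,\Z)$ form polarizable integral variations of Hodge structure. We fix such a partition and choose polarizations. Because $Z_\cM$ meets each $T$-orbit once, a nonconstant map from a smooth connected curve to $Z_\cM$ defines a family that is not isotrivial.

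\begin{proof}[Proof of Theorem \ref{torelli}]
Suppose that the theorem fails. Then on some piece $Z$ of the partition, the variation $\bV=\gr^WH^{d-1}$ has infinitely many fibers that are isomorphic as integral Hodge structures. The discriminants of the polarizations are constant on $Z$. By Lemma \ref{polarizations}, applied in each weight, infinitely many of these fibers are isomorphic as polarized integral Hodge structures. Apply Lemma \ref{hodgeloci}(a), with $\bV'$ the constant variation given by one of them. We obtain a family that is not isotrivial and on which $\bV_\Q$ has trivial monodromy. This contradicts Theorem \ref{infinitemonodromy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additivetorelli}]
Suppose that the first statement fails. Then some piece $Z$ of the partition contains uncountably many points with the same class as some $z_0\in Z$. Let $\bV^+$ be the sum of the $\gr^WH^i$ with $r-i$ even, and let $\bV^-$ be the sum of those with $r-i$ odd. Polarizable rational Hodge structures form a semisimple category, so
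\[
	(\bV^+_z\oplus\bV^-_{z_0})_\Q\cong(\bV^-_z\oplus\bV^+_{z_0})_\Q
\]
for uncountably many $z$. By Lemma \ref{hodgeloci}(b), there is a family $\cA$ that is not isotrivial and on which the two sides are isomorphic as variations. Constant variations have height zero, so
\[
	\hgt(F_\cA)=\hgt(\bV^+)-\hgt(\bV^-)=0.
\]
This contradicts Theorem \ref{milnorheight}.

Finally, the class of $F_\cA$ in the Grothendieck ring of varieties determines the alternating sum of the Hodge structures $\gr^WH^i_c(F_\cA,\Q)$. By Poincar\'e duality, it therefore determines $[F_\cA]_{\mathrm{Hdg}}$.
\end{proof}

\end{document}
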